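\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}^{+}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kc}{\mathfrak{c}}
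\newcommand{\kd}{\mathfrak{d}}
\newcommand{\ke}{\mathfrak{e}}
\newcommand{\kf}{\mathfrak{f}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bombieri--Vinogradov for $\GL_n$ and the unit group]{The Bombieri--Vinogradov theorem for $\GL_n$ over number fields with infinitely many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\GL_n$, $n\geq2$, over a number field $F$. For self-dual $\pi$ with no quadratic self-twist, Jiang, L\"u, Thorner and Wang showed that the coefficients $\lambda_\pi(\kp)$ have level of distribution $\min\{1/2,2/n\}$ in ray classes. When $F$ is neither $\Q$ nor imaginary quadratic, we obtain level $1/2$ for every $n$ and every $\pi$. If a sparse set of composite moduli is omitted, then the level is at least $2/3$, and it grows linearly with the unit rank. These results are unconditional. If $\pi$ satisfies the Ramanujan bound and the unit rank is at least $3$, then we obtain level $1$ with no moduli omitted, which is the Elliott--Halberstam conjecture in this setting. As an application, we raise the level in Huxley's theorem on prime ideals in ray classes from $1/2$ to $1$ for every field of degree at least $7$.
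\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bombieri--Vinogradov theorem states that the primes up to $x$ are evenly distributed among the reduced residue classes for almost all moduli up to $x^{1/2}(\log x)^{-B}$. The Elliott--Halberstam conjecture predicts the same for moduli up to $x^{1-\epsilon}$. Over a number field $F$, residue classes are replaced by the elements of the narrow ray class group $\Cl(\km)$. Write $h(\km)=|\Cl(\km)|$ and $\phi_F(\km)=|(\cO_F/\km)^\times|$, and let $\pi_F(y;\km,\ka)$ count the prime ideals of norm at most $y$ in the class of $\ka$. Huxley \cite{Huxley3} proved that for each $A>0$ there is a $B>0$ such that
\begin{equation}\label{eq:Huxley}
\sum_{\N\km\leq Q}\frac{h(\km)}{\phi_F(\km)}\max_{(\ka,\km)=\cO_F}\max_{y\leq x}\Big|\pi_F(y;\km,\ka)-\frac{\Li(y)}{h(\km)}\Big|\ll_A\frac{x}{(\log x)^A}
\end{equation}
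with $Q=x^{1/2}(\log x)^{-B}$.

The analogue for Hecke eigenvalues was studied on $\GL_2$ by Grupp, Perelli and Acharya, and in higher rank, under unproven hypotheses, by Jiang and L\"u and by Wong; see \cite[Section 1]{JLTW} for this history. Let $\mathfrak{F}_n$ be the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$ whose central character is trivial on the positive reals. For $\pi\in\mathfrak{F}_n$ with $n\geq2$, let $\lambda_\pi(\kn)$ be the Dirichlet coefficients of $L(s,\pi)$, and put
\[
E_\pi(x;\km)=\frac{h(\km)}{\phi_F(\km)}\max_{(\ka,\km)=\cO_F}\max_{y\leq x}\Big|\sum_{\substack{\N\kp\leq y\\ \kp\equiv\ka\text{ in }\Cl(\km)}}\lambda_\pi(\kp)\Big|.
\]
Jiang, L\"u, Thorner and Wang \cite[Theorem 1.1]{JLTW} proved that if $\pi$ is self-dual and is not a quadratic twist of itself, then
\begin{equation}\label{eq:BV}
\sum_{\N\km\leq Q}E_\pi(x;\km)\ll_{A}\frac{x}{(\log x)^A}
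\end{equation}
for $Q=x^{1/\eta}(\log x)^{-B}$, where $\eta=\max\{2,\frac n2\}$. They single out two values of $\eta$ which their method does not reach in general: $\eta=2$, which follows from the generalized Riemann hypothesis, and $\eta=1+\epsilon$, which is the analogue of the Elliott--Halberstam conjecture. Harcos and Thorner \cite{HT} have since proved the underlying Siegel--Walfisz theorem for all $\pi$, but we know of no improvement in the exponent.

In this paper we attain the first value whenever $F$ has infinitely many units. We attain the second when the unit rank is at least $3$ and $\pi$ satisfies the generalized Ramanujan conjecture (GRC). Let $r$ be the rank of $\cO_F^\times$, and for $x\geq100$ write
\[
\cL(x)=\exp\Big(\frac{\log x\,\log\log\log x}{\log\log x}\Big).
\]

\begin{theorem}\label{thm:main}
Suppose that $r\geq1$. Let $n\geq2$, $\pi\in\mathfrak{F}_n$, and $A,\epsilon>0$.
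\begin{enumerate}[\rm(a)]
\item The estimate \eqref{eq:BV} holds with $Q=x^{1/2}\cL(x)^{1/40}$.
\item If the numbers $\lambda_\pi(\kp)$ are bounded, then \eqref{eq:BV} holds with
\begin{equation}\label{eq:ranges}
Q=\begin{cases}
x^{2/3-\epsilon}&\text{if }r=1,\\
x^{3/4-\epsilon}&\text{if }r=2,\\
x\,\cL(x)^{1/100}&\text{if }r\geq3.
\end{cases}
\end{equation}
\end{enumerate}
The implied constants are ineffective.
\end{theorem}

\begin{remark}
~
\begin{enumerate}[1.]
\item We have $r\geq1$ unless $F$ is $\Q$ or imaginary quadratic. We have $r\geq3$ for all fields of degree at least $7$, and for all totally real fields of degree at least $4$.
\item Part (b) applies unconditionally to the symmetric powers of a non-CM holomorphic Hilbert newform whose weights are even and at least $2$, by \cite{Blasius,NT}. This gives representations of level $1$ for every $n$.
\item The weight $h(\km)/\phi_F(\km)$ is the one used in \cite{Huxley3,JLTW}. It is usually small when $r\geq1$, but the ray classes are then correspondingly large. In \eqref{eq:Huxley} the weighted main term is $\Li(x)/\phi_F(\km)$, so each dyadic range of moduli carries a mass of order $x/\log x$, as it does over $\Q$.
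\item Our results concern ray classes. They give nothing new about rational primes in progressions, or about prime elements in residue classes.
\end{enumerate}
\end{remark}

The boundedness in part (b) is needed only for a sparse and explicit set of moduli. Define
\[
\ell(\km)=\lcm\{\N\kp-1:\kp\mid\km\},\qquad g(\km)=\frac{\phi_F(\km)}{\ell(\km)},\qquad \cE_\epsilon=\{\km:g(\km)>\N\km^{\epsilon}\}.
\]
The set $\cE_\epsilon$ contains no prime ideal, and we shall see that for $0<\epsilon\leq1$,
\begin{equation}\label{eq:sparse}
\#\{\km\in\cE_\epsilon:\N\km\leq Q\}\ll_\epsilon Q\,\cL(Q)^{-\epsilon/3}.
\end{equation}

\begin{theorem}\label{thm:regular}
Suppose that $r\geq1$, and set
\[
\vartheta_r=\frac{k(r+1)}{r+2k},\qquad k=\lceil r/2\rceil.
\]
For each $0<\vartheta<\vartheta_r$, there is an $\epsilon=\epsilon(\vartheta,r)>0$ such that for all $n\geq2$, $\pi\in\mathfrak{F}_n$ and $A>0$,
\[
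\sum_{\substack{\N\km\leq x^{\vartheta}\\ \km\notin\cE_\epsilon}}E_\pi(x;\km)\ll_{A,\vartheta}\frac{x}{(\log x)^A}.
\]
\end{theorem}

The first values of $\vartheta_r$ are $\frac23,\frac34,\frac87,\frac54,\frac{18}{11}$, and always $\vartheta_r\geq(r+1)/4$. In particular, when $r\geq3$, the Elliott--Halberstam estimate over prime moduli holds unconditionally for every $\pi$.

We now describe the method. With the large sieve and the Cauchy--Schwarz inequality alone, the characters whose conductor has norm about $R\leq x^{1/2}$ contribute roughly $x$ to \eqref{eq:BV}. This fails only by a power of $\log x$. In \cite{JLTW} the missing saving comes from the functional equations of the twists $L(s,\pi\otimes\chi)$, and their conductors impose the restriction $R\leq x^{2/n}$. However, the application of Cauchy--Schwarz allows for about $R^2$ characters. A ray class character must be trivial on the totally positive units, so when $r\geq1$ there are fewer. Outside $\cE_\epsilon$ there are at most about $R^{1+1/(r+1)+\epsilon}$. Inserting this count into the $2k$-th moment form of the large sieve produces a saving which is independent of $\pi$.

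The scarcity of ray class characters is a known phenomenon. Zelinsky \cite{Zelinsky} proved that $\sum_{\N\km\leq R}h(\km)\ll R^2(\log R)^{-3+\epsilon}$ when $r\geq1$, and Kim \cite{Kim} saved a power of $\cL(R)$ in sums of this kind. We use the pigeonhole bound for orders modulo primes due to Matthews \cite{Matthews}, and we pass to composite moduli as Kurlberg and Rudnick do in \cite{KR}. The estimate \eqref{eq:sparse} is a variant of the known bounds for the frequency of small values of Carmichael's function \cite{FPS,Pollack}. Taking powers of a sum over primes before applying the large sieve is a device which goes back to Linnik. What appears to be new is the use of these facts to raise the level of distribution. The outcome is Theorem \ref{thm:transfer}, which applies to an arbitrary sequence on the primes.

Automorphic information is still required for small moduli. We take it from the following theorem, which is valid over every number field.

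\begin{theorem}\label{thm:allfields}
Let $n\geq2$, $\pi\in\mathfrak{F}_n$ and $\eta=\max\{2,\frac n2\}$. For each $A>0$, there is a $B=B(A,n,F)>0$ such that \eqref{eq:BV} holds with $Q=x^{1/\eta}(\log x)^{-B}$.
\end{theorem}

This removes both hypotheses on $\pi$ from \cite[Theorem 1.1]{JLTW}. Its proof combines known tools, chiefly the second moment estimate of \cite{JLTW} and the Siegel--Walfisz theorem of \cite{HT}. It is all that we obtain when $r=0$: we do not improve the exponent over $\Q$ or over imaginary quadratic fields. For $r=1,2$ we improve the exponent but fall short of level $1$.

Finally, the method applies to the prime ideals themselves.

\begin{corollary}\label{cor:primes}
If $r\geq1$, then \eqref{eq:Huxley} holds for every $A>0$ with $Q$ as in \eqref{eq:ranges}. In particular, it holds with $Q=x$ whenever $[F:\Q]\geq7$.
\end{corollary}

In Section \ref{sec:application} we show that the exponent $1$ cannot be increased if $\N\kp-1$ is smooth for sufficiently many prime ideals $\kp$.

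\section{Properties of $L$-functions}

\subsection{Conventions}
Ideals are nonzero and integral, $\kp$ is a prime ideal, and $d=[F:\Q]$. Implied constants may depend on $F$, $\pi$, and fixed parameters such as $A,\epsilon,\vartheta,k$. The letter $C$ denotes a positive constant which depends only on $F$ and $n$, and which may change from line to line. We take $x$ to be large. We use without comment the bounds
\[
\phi_F(\ka\kb)\geq\phi_F(\ka)\phi_F(\kb),\qquad \phi_F(\km)\gg\frac{\N\km}{\log(2\N\km)},\qquad\sum_{\N\km\leq X}\frac1{\phi_F(\km)}\ll\log 2X.
\]
For large $x$, the function $\cL$ is increasing and $\cL(x^{1/2})\geq\cL(x)^{1/2}$.

\subsection{Automorphic and Rankin--Selberg $L$-functions}
The standard facts below are collected in \cite[Sections 2 and 5]{JLTW}. Let $n\geq2$ and $\pi\in\mathfrak{F}_n$. For $\re s>1$ we write
\[
L(s,\pi)=\sum_{\kn}\frac{\lambda_\pi(\kn)}{\N\kn^s},\qquad \frac1{L(s,\pi)}=\sum_{\kn}\frac{\mu_\pi(\kn)}{\N\kn^s},\qquad -\frac{L'}{L}(s,\pi)=\sum_{\kn}\frac{\Lambda_F(\kn)a_\pi(\kn)}{\N\kn^s},
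\]
where $\Lambda_F$ is the von Mangoldt function. Thus $a_\pi(\kp)=\lambda_\pi(\kp)$. We define $\lambda_{\pi\times\tilde\pi}$ and $a_{\pi\times\tilde\pi}$ in the same way from $L(s,\pi\times\tilde\pi)$, which has a simple pole at $s=1$. These coefficients are nonnegative, and $\sum_{\N\kn\leq x}\lambda_{\pi\times\tilde\pi}(\kn)\ll x$. With $\theta_n=\frac12-\frac1{n^2+1}$, the local roots at $\kp$ of $L(s,\pi)$ and $L(s,\pi\times\tilde\pi)$ have modulus at most $\N\kp^{\theta_n}$ and $\N\kp^{2\theta_n}$, respectively.

Brumley's inequality \cite[(5.1)]{JLTW} states that $|a_\pi(\kn)|^2\leq a_{\pi\times\tilde\pi}(\kn)$. Soundararajan's lemma \cite[Lemma 5.1]{JLTW} states that the squared modulus of each coefficient of $\exp(\sum_k b_kz^k/k)$ is at most the corresponding coefficient of $\exp(\sum_k|b_k|^2z^k/k)$. We apply this with $b_k=\pm a_\pi(\kp^k)$, and we note that $a_{\pi\times\tilde\pi}(\kp^k)\leq k\lambda_{\pi\times\tilde\pi}(\kp^k)$. Writing $\rho(\kn)=\lambda_{\pi\times\tilde\pi}(\kn)^{1/2}$, we obtain
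\begin{equation}\label{eq:majorant}
|\lambda_\pi(\kn)|\leq\rho(\kn),\qquad|\mu_\pi(\kn)|\leq\rho(\kn),\qquad|\Lambda_F(\kn)a_\pi(\kn)|\leq\rho(\kn)\log\N\kn.
\end{equation}

\begin{lemma}\label{lem:rho}
For $X\geq2$, we have $\sum_{\N\kn\leq X}(\rho*\rho)(\kn)^2\,\N\kn^{-1}\ll(\log X)^C$.
\end{lemma}

\begin{proof}
Let $\tau$ be the divisor function on ideals, and let $\sigma=1+1/\log X$. By the Cauchy--Schwarz inequality, $(\rho*\rho)^2\leq(\tau\rho^2)*(\tau\rho^2)$. The Euler factor at $\kp$ of $\sum_\kn\tau(\kn)\rho(\kn)^2\N\kn^{-\sigma}$ is
\[
\sum_{k\geq0}(k+1)\frac{\lambda_{\pi\times\tilde\pi}(\kp^k)}{\N\kp^{k\sigma}}\leq1+(n^2+1)\big(L(\sigma,\pi_\kp\times\tilde\pi_\kp)-1\big)+O(\N\kp^{-2}),
\]
where we used $\lambda_{\pi\times\tilde\pi}(\kp^k)\leq(k+1)^{n^2}\N\kp^{2k\theta_n}$ for $k>n^2$. The product over $\kp$ is therefore $\ll L(\sigma,\pi\times\tilde\pi)^{n^2+1}\ll(\log X)^{n^2+1}$, and the lemma follows.
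\end{proof}

In his proof of Hypothesis H, Jiang \cite[Section 1]{Jiang} showed that $\sum_\kp\sum_{k\geq2}a_{\pi\times\tilde\pi}(\kp^k)\N\kp^{-k\sigma}$ converges for $\sigma>1-\frac1{n^2+1}$. Hence there is a $\nu=\nu(n)>0$ such that
\begin{equation}\label{eq:HypH}
\sum_{\N\kp^k\leq x,\ k\geq2}|\Lambda_F(\kp^k)a_\pi(\kp^k)|^2\ll x^{1-2\nu}.
\end{equation}

\subsection{$\GL_1$-twists}
The relation ``$\kn\equiv\ka$ in $\Cl(\km)$'' means that $\kn$ and $\ka$ are coprime to $\km$ and $\kn\ka^{-1}=(\gamma)$, where $\gamma$ is totally positive and $\ord_\kp(\gamma-1)\geq\ord_\kp\km$ for all $\kp\mid\km$. Let $u(\km)$ be the order of the image of $\cO_F^\times$ in $(\cO_F/\km)^\times$. The formula for the ray class number \cite[Section 2.4]{JLTW} gives
\begin{equation}\label{eq:h}
h(\km)\asymp\phi_F(\km)/u(\km).
\end{equation}

The letter $\chi$ always denotes a primitive narrow ray class character. Its conductor is $\kq_\chi$, and $\chi(\kn)=0$ unless $(\kn,\kq_\chi)=\cO_F$. The $\chi$ with $\kq_\chi\mid\km$ correspond bijectively to the characters of $\Cl(\km)$. We set $\cX(R)=\{\chi:\N\kq_\chi\leq R\}$, so that $|\cX(R)|\ll R^2$.

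Since $n\geq2$, the function
\begin{equation}\label{eq:Lchi}
L_\chi(s)=\sum_\kn\frac{\lambda_\pi(\kn)\chi(\kn)}{\N\kn^s}=L(s,\pi\otimes\chi)\prod_{\kp\mid(\kq_\chi,\kq_\pi)}L(s,(\pi\otimes\chi)_\kp)^{-1}
\end{equation}
is entire and of polynomial growth in vertical strips. Here $\kq_\pi$ is the conductor of $\pi$, so the finite product is $O(1)$ for $\re s\geq\frac12$. By \cite[Proposition 6.3]{JLTW}, for $R\geq1$ and $t\in\mathbb{R}$,
\begin{equation}\label{eq:second}
\sum_{\chi\in\cX(R)}|L(\tfrac12+it,\pi\otimes\chi)|^2\ll\big(R^2+R^{n/2}(3+|t|)^{nd/2}\big)\log^2\big(R(3+|t|)\big).
\end{equation}
Lastly, \cite[Theorem 2.1]{HT}, with the second representation trivial, states that for every $A>0$,
\begin{equation}\label{eq:SW}
\sum_{\substack{\N\kn\leq x\\ \kn\equiv\ka\text{ in }\Cl(\km)}}\Lambda_F(\kn)a_\pi(\kn)\ll\frac{x}{(\log x)^A}\qquad\text{if }\N\km\leq(\log x)^A.
\end{equation}
The implied constant in \eqref{eq:SW} is ineffective.

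\section{Preliminary reductions}

Let $f$ be a complex-valued function on the prime ideals, and let $P(y)$ be a prospective main term. We assume that
\begin{equation}\label{eq:fP}
\sum_{\N\kp\leq x}|f(\kp)|^2\ll x,\qquad P(y)\ll y,
\end{equation}
and we allow implied constants to depend on $f$ and $P$. Define
\[
E(x;\km)=\frac1{\phi_F(\km)}\max_{(\ka,\km)=\cO_F}\sup_{y\leq x}\Big|h(\km)\sum_{\substack{\N\kp\leq y\\ \kp\equiv\ka\text{ in }\Cl(\km)}}f(\kp)-P(y)\Big|.
\]

\begin{theorem}\label{thm:transfer}
Suppose that $r\geq1$, that \eqref{eq:fP} holds, and that for every $A>0$,
\begin{equation}\label{eq:small}
\sum_{\N\km\leq\exp(\sqrt{\log x})}E(x;\km)\ll\frac{x}{(\log x)^A}.
\end{equation}
Then the conclusions of Theorems \ref{thm:main} and \ref{thm:regular} hold with $f$ and $E$ in place of $\lambda_\pi$ and $E_\pi$.
\end{theorem}

Our first two theorems are consequences of this one and Theorem \ref{thm:allfields}.

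\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:regular}]
Take $f=\lambda_\pi$ and $P=0$. Then \eqref{eq:fP} follows from \eqref{eq:majorant}, and \eqref{eq:small} follows from Theorem \ref{thm:allfields}.
\end{proof}

Sections \ref{sec:aux} and \ref{sec:sieve} contain the tools. We prove Theorem \ref{thm:allfields} in Section \ref{sec:small} and Theorem \ref{thm:transfer} in Section \ref{sec:transfer}.

\section{Auxiliary estimates for ray class groups}\label{sec:aux}

In this section $r\geq1$ and $\kappa=1/(r+1)$. We first show that $h(\km)/g(\km)$ is at most about $\N\km^\kappa$ on average.

\begin{lemma}\label{lem:hg}
For $R\geq100$, we have
\[
\sum_{\N\km\leq R}\frac{h(\km)}{g(\km)}\ll R^{1+\kappa}(\log R)^C.
\]
\end{lemma}

\begin{proof}
Fix multiplicatively independent units $\xi_1,\dots,\xi_r$, and let $T\geq1$. There are more than $T$ products $\xi_1^{v_1}\cdots\xi_r^{v_r}$ with $0\leq v_i\leq T^{1/r}$. If $u(\kp)\leq T$, then two of them are congruent modulo $\kp$. Hence $\kp$ divides one of the $O(T)$ nonzero algebraic integers
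\[
\xi_1^{v_1}\cdots\xi_r^{v_r}-1,\qquad0<\max_i|v_i|\leq T^{1/r}.
\]
Each of these has absolute norm at most $\exp(O(T^{1/r}))$, so
\[
\sum_{u(\kp)\leq T}\log\N\kp\ll T^{1+1/r}.
\]
Summing over dyadic ranges of $u(\kp)$, we find that $\sum_{u(\kp)\leq T}(\log\N\kp)/u(\kp)\ll T^{1/r}$. For $Y\geq1$, the choice $T=Y^{1-\kappa}$ gives
\[
\sum_{Y<\N\kp\leq2Y}\frac{\log\N\kp}{u(\kp)}\ll T^{1/r}+\frac YT\ll Y^\kappa.
\]
Consequently,
\begin{equation}\label{eq:primeorders}
\sum_{\N\kp\leq R}\frac1{u(\kp)\N\kp^\kappa}\ll\log\log R.
\end{equation}

Let $i(\kp)$ be the integer $(\N\kp-1)/u(\kp)$. If $\kp\mid\km$, then $u(\kp)\mid u(\km)$. It follows that $\ell(\km)$ divides $u(\km)\prod_{\kp\mid\km}i(\kp)$. By \eqref{eq:h}, we have $h(\km)\ll g(\km)\prod_{\kp\mid\km}i(\kp)$. Therefore
\[
\sum_{\N\km\leq R}\frac{h(\km)}{g(\km)}\ll R^{1+\kappa}\sum_{\N\km\leq R}\frac{\prod_{\kp\mid\km}i(\kp)}{\N\km^{1+\kappa}}\leq R^{1+\kappa}\prod_{\N\kp\leq R}\Big(1+\frac2{u(\kp)\N\kp^\kappa}\Big),
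\]
and \eqref{eq:primeorders} completes the proof.
\end{proof}

We turn to $g$. By definition, $\ell(\cO_F)=g(\cO_F)=1$ and
\begin{equation}\label{eq:grec}
g(\km\kp)=\begin{cases}
g(\km)\gcd(\N\kp-1,\ell(\km))&\text{if }\kp\nmid\km,\\
g(\km)\N\kp&\text{if }\kp\mid\km.
\end{cases}
\end{equation}
In particular, $g(\kf)\leq g(\km)$ whenever $\kf\mid\km$.

\begin{lemma}\label{lem:sparse}
The bound \eqref{eq:sparse} holds for $0<\epsilon\leq1$ and $Q\geq100$.
\end{lemma}

\begin{proof}
We may take $Q$ large. Put
\[
\delta=\frac{\log\log\log Q}{2\log\log Q}\leq\frac14,\qquad K=\max_{1\leq m\leq Q}\sum_{\N\kp\leq Q}\frac{\gcd(\N\kp-1,m)^\delta}{\N\kp}.
\]
The prime ideals of degree at least $2$ contribute $O(1)$ to $K$. By the Brun--Titchmarsh inequality, those of degree $1$ contribute
\[
\ll\sum_{e\mid m}e^\delta\sum_{\substack{p\leq Q\\ p\equiv1\ (\mathrm{mod}\ e)}}\frac1p\ll\log\log Q\sum_{e\mid m}\frac{e^\delta}{\phi(e)}\leq\log\log Q\cdot\exp\Big(8\sum_{p\mid m}p^{\delta-1}\Big).
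\]
At most $\log Q$ primes $p>\log Q$ divide $m$. Thus
\[
\sum_{p\mid m}p^{\delta-1}\leq(\log Q)^\delta\Big(1+\sum_{p\leq\log Q}\frac1p\Big)\ll(\log\log Q)^{1/2}\log\log\log Q,
\]
and so $K\leq(\log Q)^{o(1)}$.

Write $\km=\kp_1^{e_1}\cdots\kp_j^{e_j}$ with distinct primes $\kp_i$, which may be ordered in $j!$ ways. For each ordering, \eqref{eq:grec} gives
\[
\frac{g(\km)^\delta}{\N\km}=\prod_{i=1}^j\frac{\gcd(\N\kp_i-1,\ell(\kp_1\cdots\kp_{i-1}))^\delta}{\N\kp_i}\,\N\kp_i^{(e_i-1)(\delta-1)}.
\]
The sum over each $e_i\geq1$ costs a factor of at most $4$. If $\N\km\leq Q$, then $\ell(\kp_1\cdots\kp_{i-1})\leq Q$. We may therefore sum over $\kp_j,\kp_{j-1},\dots,\kp_1$ in this order, bounding each sum by $K$. This yields
\[
\sum_{\N\km\leq Q}\frac{g(\km)^\delta}{\N\km}\leq\sum_{j\geq0}\frac{(4K)^j}{j!}\leq\exp(\sqrt{\log Q}).
\]
Each $\km\in\cE_\epsilon$ contributes at least $Q^{\epsilon\delta-1}=\cL(Q)^{\epsilon/2}/Q$ to the left-hand side, which proves \eqref{eq:sparse}.
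\end{proof}

\begin{corollary}\label{cor:count}
For $R\geq100$, we have $|\cX(R)|\ll R^2\cL(R)^{-1/9}$.
\end{corollary}

\begin{proof}
We have $|\cX(R)|\leq\sum_{\N\km\leq R}h(\km)$. Since $\kappa\leq\frac12$, Lemma \ref{lem:hg} shows that the $\km\notin\cE_{1/3}$ contribute $O(R^{11/6}(\log R)^C)$. For the others we use $h(\km)\ll R$ and \eqref{eq:sparse}.
\end{proof}

For the moduli in $\cE_\epsilon$, we shall use the following elementary bound.

\begin{lemma}\label{lem:class}
Each class in $\Cl(\km)$ contains $O(u(\km)(x/\N\km+1))$ ideals of norm at most $x$.
\end{lemma}

\begin{proof}
There is an ideal $\kc$, taken from a fixed finite set, such that $\kn\kc$ is principal for every $\kn$ in the class. If $\N\kn\leq x$, then by the unit theorem $\kn\kc$ has a generator $\alpha_\kn$ whose conjugates are all $O(x^{1/d})$. Fix one such ideal $\kn_0$. Then $\alpha_\kn=\xi\gamma\alpha_{\kn_0}$, where $\xi$ is a unit and $\ord_\kp(\gamma-1)\geq\ord_\kp\km$ for $\kp\mid\km$. Hence $\alpha_\kn-\xi\alpha_{\kn_0}\in\km$, and the $\alpha_\kn$ occupy at most $u(\km)$ residue classes modulo $\km$.

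Two distinct elements of one residue class differ by at least $\N\km^{1/d}$ in some embedding. By comparing volumes in $F\otimes_\Q\mathbb{R}$, we see that each residue class contains $O(x/\N\km+1)$ of the $\alpha_\kn$.
\end{proof}

\section{Large-sieve type estimates}\label{sec:sieve}

Here $F$ is arbitrary. Let $c(\kn)$ be complex numbers supported on $\N\kn\leq X$, and write $\|c\|^2=\sum_\kn|c(\kn)|^2$. For $R\geq1$, Huxley's large sieve \cite{Huxley2} (see also \cite[Lemma 6.1]{JLTW}) gives
\begin{equation}\label{eq:LS}
\sum_{\chi\in\cX(R)}\Big|\sum_\kn c(\kn)\chi(\kn)\Big|^2\ll(R^2+X)\|c\|^2.
\end{equation}
For $U\geq1$, a special case of Duke's inequality \cite[Theorem 1.1]{Duke} is
\begin{equation}\label{eq:Duke}
\sum_{\chi\in\cX(R)}\int_{-U}^U\Big|\sum_\kn c(\kn)\chi(\kn)\N\kn^{it}\Big|^2dt\ll(R^2U^d+X)(\log 3RU)^C\|c\|^2.
\end{equation}
We need estimates for the maximal sum
\[
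S^*(c,\chi)=\max_J\Big|\sum_{\N\kn\in J}c(\kn)\chi(\kn)\Big|,
\]
where $J$ ranges over all intervals.

\begin{lemma}\label{lem:max}
Let $c$ be supported on $\N\kn\leq2x$, and let $R\geq1$.
\begin{enumerate}[\rm(i)]
\item Let $k\geq1$ be an integer. If $k=1$, or if $c$ is supported on prime ideals, then
\[
\Big(\sum_{\chi\in\cX(R)}S^*(c,\chi)^{2k}\Big)^{1/(2k)}\ll_k(R^{1/k}+x^{1/2})\|c\|\log x.
\]
\item Let $R\leq x$ and $1\leq T\leq x$. If the norms of the ideals in the support of $c$ lie in an interval of length $x/T$, then
\[
\sum_{\chi\in\cX(R)}S^*(c,\chi)^2\ll(R^2T^d+x/T)\|c\|^2(\log x)^C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the full sum $S(c,\chi)=\sum_\kn c(\kn)\chi(\kn)$ in place of $S^*(c,\chi)$. In case (i), we have $S(c,\chi)^k=S(b,\chi)$, where $b$ is supported on $\N\kn\leq(2x)^k$. By unique factorization, $\|b\|^2\leq k!\|c\|^{2k}$. Thus \eqref{eq:LS} gives the bound in (i) without the factor $\log x$.

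In case (ii), we apply \eqref{eq:LS} directly if all the norms are at most $2x/T$. Otherwise they lie in $[Y,Y+x/T]$ with $x/T\leq Y\leq2x$. Put $U=YT/x\in[1,2T]$. On the support of $c$ we have $0\leq U\log(\N\kn/Y)\leq1$, so that
\[
v(\kn):=\frac1{2U}\int_{-U}^U(\N\kn/Y)^{it}dt\geq\frac12.
\]
We write $c=(c/v)v$, and apply the Cauchy--Schwarz inequality and \eqref{eq:Duke}. This gives
\[
\sum_{\chi\in\cX(R)}|S(c,\chi)|^2\ll U^{-1}(R^2U^d+Y)\|c\|^2(\log x)^C,
\]
which is acceptable.

It remains to insert the maximum; in case (ii) we take $k=1$. Let $c_{j,a}$ be the restriction of $c$ to $a2^j<\N\kn\leq(a+1)2^j$, where $1\leq2^j\leq2x$. Every interval of integers in $(0,2x]$ is a disjoint union of such ranges, with at most two for each $j$. Therefore
\[
S^*(c,\chi)\leq2\sum_j\Big(\sum_a|S(c_{j,a},\chi)|^{2k}\Big)^{1/(2k)}.
\]
There are $O(\log x)$ values of $j$, and $\sum_a\|c_{j,a}\|^{2k}\leq\|c\|^{2k}$ for each of them. The lemma follows from Minkowski's inequality.
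\end{proof}

\section{Small moduli: Proof of Theorem \ref{thm:allfields}}\label{sec:small}

We follow the approach of Gallagher \cite{Gallagher} and Vaughan \cite{Vaughan}. Put
\[
\psi(y,\chi)=\sum_{\N\kn\leq y}\Lambda_F(\kn)a_\pi(\kn)\chi(\kn).
\]

\begin{proposition}\label{prop:mean}
If $2\leq R,T\leq x^{1/2}$, then
\[
\frac1R\sum_{\chi\in\cX(R)}\max_{y\leq x}|\psi(y,\chi)|\ll x\big(R^{-1}+T^{-1/2}\big)(\log x)^C+x^{1/2}R^{\eta/2}(T\log x)^C.
\]
\end{proposition}

\begin{proof}
Choose a smooth nonincreasing function $w$ which equals $1$ on $[0,1]$, vanishes on $[1+1/T,\infty)$, and satisfies $w^{(j)}\ll_jT^j$. Its Mellin transform satisfies
\begin{equation}\label{eq:Mellin}
\hat w(s)\ll_jT^j|s|^{-j-1}\qquad(j\geq0,\ \tfrac12\leq\re s\leq2).
\end{equation}
For $1\leq y\leq x$, let
\[
\psi_w(y,\chi)=\sum_\kn\Lambda_F(\kn)a_\pi(\kn)\chi(\kn)w\Big(\frac{\N\kn}y\Big)=\frac1{2\pi i}\int_{(1+1/\log x)}-\frac{L_\chi'}{L_\chi}(s)\hat w(s)y^sds.
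\]

We first estimate the error made in smoothing. Cut $(0,2x]$ into consecutive intervals of length $x/T$, the last possibly shorter, and let $c_j$ be the restriction of $\Lambda_Fa_\pi$ to the norms in the $j$-th interval. By partial summation, $|\psi_w(y,\chi)-\psi(y,\chi)|\leq2\max_jS^*(c_j,\chi)$. Also, $\sum_j\|c_j\|^2\ll x(\log x)^2$. The Cauchy--Schwarz inequality and Lemma \ref{lem:max}(ii) show that the resulting error in the proposition is
\[
\ll\Big(\sum_j\sum_{\chi\in\cX(R)}S^*(c_j,\chi)^2\Big)^{1/2}\ll\big(xT^{-1/2}+x^{1/2}RT^{d/2}\big)(\log x)^C.
\]
This is acceptable because $\eta\geq2$.

Next, put $X=RT$ and
\[
M_\chi(s)=\sum_{\N\kn\leq X}\frac{\mu_\pi(\kn)\chi(\kn)}{\N\kn^s},\qquad G_\chi(s)=\sum_{\N\kn\leq X}\frac{\Lambda_F(\kn)a_\pi(\kn)\chi(\kn)}{\N\kn^s}.
\]
We insert the identity
\begin{equation}\label{eq:identity}
-\frac{L_\chi'}{L_\chi}=\Big(-\frac{L_\chi'}{L_\chi}-G_\chi\Big)(1-L_\chi M_\chi)+\big(G_\chi-L_\chi G_\chi M_\chi-L_\chi'M_\chi\big)
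\end{equation}
into the integral. For a family of functions $H_\chi$, write $\|H(s)\|_R^2=\sum_{\chi\in\cX(R)}|H_\chi(s)|^2$.

Each factor in the first term of \eqref{eq:identity} has the form $H_\chi(s)=\sum_{\N\kn>X}b(\kn)\chi(\kn)\N\kn^{-s}$, where $b$ is independent of $\chi$. By \eqref{eq:majorant}, we have $|b(\kn)|\leq(\rho*\rho)(\kn)(1+\log\N\kn)$. We apply \eqref{eq:LS} and Lemma \ref{lem:rho} to dyadic blocks. On the line $\re s=1+1/\log x$, this gives
\[
\|H(s)\|_R\ll\Big(1+\frac{R^2}X\Big)^{1/2}\sum_{j\geq0}\frac{(\log 2^jX)^C}{(2^jX)^{1/\log x}}\ll\Big(1+\frac RT\Big)^{1/2}(\log x)^C.
\]
By \eqref{eq:Mellin}, the integral of $|\hat w|$ over this line is $O(\log x)$. Hence, by Cauchy--Schwarz, the first term contributes $O(x(R^{-1}+T^{-1})(\log x)^C)$ to the average.

The second term of \eqref{eq:identity} is entire, and we move its integral to the line $s=\frac12+\frac1{\log x}+it$. The Dirichlet polynomials $G_\chi$, $M_\chi$ and $G_\chi M_\chi$ have length at most $X^2$, and $X\geq R$. Thus \eqref{eq:LS} and Lemma \ref{lem:rho} give
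\[
\|G(s)\|_R+\|M(s)\|_R+\|GM(s)\|_R\ll X(\log x)^C.
\]
For $j=0,1$, the residue of $L_\chi(z)e^{(z-s)^2}(z-s)^{-j-1}$ at $z=s$ is $L_\chi^{(j)}(s)$. Integrating over $\re z=2$ and $\re z=\frac12$, we get
\[
|L_\chi(s)|+|L_\chi'(s)|\ll1+(\log x)^2\int_{-\infty}^\infty|L_\chi(\tfrac12+iv)|e^{-(v-t)^2}dv.
\]
It follows from \eqref{eq:Lchi} and \eqref{eq:second} that
\[
\|1\|_R+\|L(s)\|_R+\|L'(s)\|_R\ll R^{\eta/2}\big((3+|t|)\log x\big)^C.
\]
By Cauchy--Schwarz and \eqref{eq:Mellin}, the second term contributes $O(R^{-1}x^{1/2}XR^{\eta/2}(T\log x)^C)$. Since $X/R=T$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allfields}]
Let $C_0$ be an admissible value of $C$ in Proposition \ref{prop:mean}, and take $T=(\log x)^{2(A+3+C_0)}$. If $B$ is sufficiently large, then for $1\leq R\leq Q$ we have
\begin{equation}\label{eq:psi}
\frac1R\sum_{\chi\in\cX(R)}\max_{y\leq x}|\psi(y,\chi)|\ll\frac x{(\log x)^{A+3}}.
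\end{equation}
For $R>T$ this follows from the proposition. For $R\leq T$ we split $\psi(y,\chi)$ into ray classes and use \eqref{eq:SW}, estimating trivially when $y\leq x^{1/2}$.

By \eqref{eq:HypH} and Lemma \ref{lem:max}(i) with $k=1$, the higher prime powers contribute $O(x^{1-\nu}\log x)$ to \eqref{eq:psi}. (In the range needed for \eqref{eq:small}, the bound $|a_\pi(\kp^k)|\leq n\N\kp^{k\theta_n}$ would suffice here.) After partial summation, \eqref{eq:psi} therefore holds with $\max_y|\psi(y,\chi)|$ replaced by
\[
\Theta(\chi)=\max_{y\leq x}\Big|\sum_{\N\kp\leq y}\lambda_\pi(\kp)\chi(\kp)\Big|.
\]
By orthogonality,
\[
E_\pi(x;\km)\ll\frac1{\phi_F(\km)}\sum_{\kq_\chi\mid\km}\Theta(\chi)+\sum_{\kp\mid\km}|\lambda_\pi(\kp)|.
\]
We write $\km=\kq_\chi\kd$, sum over $\kd$, and split $\N\kq_\chi$ dyadically. This gives
\[
\sum_{\N\km\leq Q}E_\pi(x;\km)\ll(\log x)^3\max_{1\leq R\leq Q}\frac1R\sum_{\chi\in\cX(R)}\Theta(\chi)+Q^{3/2}\log x\ll\frac x{(\log x)^A}.\qedhere
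\]
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

Put $Z=\exp(\sqrt{\log x})$, and let $Z\leq Q\leq x^{r+1}$. Let $\cM$ be a set of ideals of norm at most $Q$. Let $\cX_\cM(R)$ consist of those $\chi\in\cX(R)$ whose conductor divides a member of $\cM$, and define
\[
V_k(R)=\frac{|\cX_\cM(R)|^{1-1/(2k)}}R\big(R^{1/k}x^{1/2}+x\big).
\]

\subsection{Reduction to counting characters}

\begin{lemma}\label{lem:reduction}
Under the hypotheses of Theorem \ref{thm:transfer}, we have for every $A>0$ that
\[
\sum_{\km\in\cM}E(x;\km)\ll\frac x{(\log x)^A}+(\log x)^4\sup_{Z\leq R\leq Q}\ \min_{1\leq k\leq r}V_k(R).
\]
\end{lemma}

\begin{proof}
Fix $\km\in\cM$, an ideal $\ka$ coprime to $\km$, and $y\leq x$. For $\kf\mid\km$, put
\[
W(\kf)=\sum_{\kq_\chi=\kf}\overline{\chi}(\ka)\sum_{\substack{\N\kp\leq y\\ \kp\nmid\km}}f(\kp)\chi(\kp)-\mathbf{1}_{\kf=\cO_F}P(y).
\]
For $\ke\mid\km$, orthogonality gives
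\[
D(\ke):=\sum_{\kf\mid\ke}W(\kf)=h(\ke)\sum_{\substack{\N\kp\leq y,\ \kp\nmid\km\\ \kp\equiv\ka\text{ in }\Cl(\ke)}}f(\kp)-P(y).
\]
Thus $E(x;\km)$ is the supremum over $\ka$ and $y$ of $|\sum_{\kf\mid\km}W(\kf)|/\phi_F(\km)$.

Consider first the terms with $\N\kf\leq Z$. The ideal $\km$ has $O(\log x)$ prime factors, so \eqref{eq:fP} and Cauchy--Schwarz give $\sum_{\kp\mid\km,\,\N\kp\leq x}|f(\kp)|\ll\sqrt{x\log x}$. By M\"obius inversion,
\[
|W(\kf)|\leq\sum_{\ke\mid\kf}|D(\ke)|\ll\sum_{\ke\mid\kf}\phi_F(\ke)\big(E(x;\ke)+\sqrt{x\log x}\big),
\]
uniformly in $\ka$ and $y$. Write $\kf=\ke\kb$ and $\km=\ke\kb\kd$, and sum over $\kb$ and $\kd$. By \eqref{eq:small}, the total contribution of these terms is
\[
\ll(\log x)^2\sum_{\N\ke\leq Z}\big(E(x;\ke)+\sqrt{x\log x}\big)\ll\frac x{(\log x)^A}.
\]

Now suppose that $\N\kf>Z$, and write $\km=\kf\kd$. A character of conductor $\kf$ vanishes at the primes dividing $\kf$, so the condition $\kp\nmid\km$ in $W(\kf)$ may be replaced by $\kp\nmid\kd$. Let $f_\kd$ be the restriction of $f$ to the primes with $\N\kp\leq x$ and $\kp\nmid\kd$. After a dyadic division of $\N\kf$, these terms contribute
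\[
\ll\sum_{\N\kd\leq Q}\frac{(\log x)^2}{\phi_F(\kd)}\sup_{Z\leq R\leq Q}\frac1R\sum_{\chi\in\cX_\cM(R)}S^*(f_\kd,\chi).
\]
We have $\|f_\kd\|\ll x^{1/2}$ uniformly in $\kd$. For each $1\leq k\leq r$, H\"older's inequality and Lemma \ref{lem:max}(i) give
\[
\frac1R\sum_{\chi\in\cX_\cM(R)}S^*(f_\kd,\chi)\leq\frac{|\cX_\cM(R)|^{1-1/(2k)}}R\Big(\sum_{\chi\in\cX(R)}S^*(f_\kd,\chi)^{2k}\Big)^{1/(2k)}\ll V_k(R)\log x.
\]
Summing over $\kd$ proves the lemma.
\end{proof}

\subsection{The average over all moduli}\label{subsec:all}
For any $\cM$, Corollary \ref{cor:count} gives
\[
V_1(R)\ll\cL(R)^{-1/18}(Rx^{1/2}+x).
\]
In particular,
\begin{equation}\label{eq:middle}
V_1(R)\ll x\exp\big(-(\log x)^{1/3}\big)\qquad(Z\leq R\leq x^{1/2}).
\end{equation}
If $x^{1/2}\leq R\leq x^{1/2}\cL(x)^{1/40}$, then $\cL(R)\geq\cL(x)^{1/2}$, and hence $V_1(R)\ll x\cL(x)^{1/40-1/36}$. Lemma \ref{lem:reduction} now gives the conclusion of Theorem \ref{thm:main}(a).

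\subsection{The average outside $\cE_\epsilon$}\label{subsec:regular}
Let $\cM=\{\km\notin\cE_\epsilon:\N\km\leq Q\}$. By \eqref{eq:grec}, every divisor $\kf$ of a member of $\cM$ satisfies $g(\kf)\leq Q^\epsilon$. Lemma \ref{lem:hg} therefore shows that
\[
|\cX_\cM(R)|\leq Q^\epsilon\sum_{\N\kf\leq R}\frac{h(\kf)}{g(\kf)}\ll Q^\epsilon R^{1+1/(r+1)}(\log x)^C.
\]
Let $k\geq1$ satisfy $2k\leq r+1$, and put
\[
\beta=1-\frac{r+2}{r+1}\Big(1-\frac1{2k}\Big)=\frac{r+2-2k}{2k(r+1)},\qquad\alpha=\frac1k-\beta=\frac{r+2k}{2k(r+1)}.
\]
Both numbers are positive. For $x^{1/2}\leq R\leq Q$ we obtain
\begin{equation}\label{eq:Vk}
V_k(R)\ll Q^\epsilon\big(R^\alpha x^{1/2}+R^{-\beta}x\big)(\log x)^C\leq Q^\epsilon\big(Q^\alpha x^{1/2}+x^{1-\beta/2}\big)(\log x)^C.
\end{equation}
The smaller values of $R$ are covered by \eqref{eq:middle}.

Take $k=\lceil r/2\rceil$, so that $\alpha=1/(2\vartheta_r)$. If $Q=x^\vartheta$ with $\vartheta<\vartheta_r$, and $\epsilon$ is small in terms of $\vartheta$ and $r$, then \eqref{eq:Vk} is smaller than $x$ by a fixed power of $x$. This gives the conclusion of Theorem \ref{thm:regular}.

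If $r\geq3$, we may instead take $k=2$, and then $\beta\geq\frac1{16}$ and $\alpha\leq\frac7{16}$. With $Q=x\cL(x)^{1/100}$ and $\epsilon=\frac1{33}$, the right-hand side of \eqref{eq:Vk} is at most $x^{1+1/33-1/32+o(1)}$. Hence
\begin{equation}\label{eq:rank3}
\sum_{\substack{\N\km\leq x\cL(x)^{1/100}\\ \km\notin\cE_{1/33}}}E(x;\km)\ll\frac x{(\log x)^A}\qquad(r\geq3).
\end{equation}

\subsection{Finishing the proof}
Suppose that $f$ is bounded. By \eqref{eq:h}, \eqref{eq:fP} and Lemma \ref{lem:class},
\[
E(x;\km)\ll\frac x{\phi_F(\km)}+1.
\]
The moduli with $\N\km\leq x^{1/2}$ were treated in Section \ref{subsec:all}. Applying \eqref{eq:sparse} in dyadic ranges, we find for $Q\geq x^{1/2}$ that
\[
\sum_{\substack{x^{1/2}<\N\km\leq Q\\ \km\in\cE_\epsilon}}E(x;\km)\ll x(\log x)^2\cL(x)^{-\epsilon/6}+Q\cL(Q)^{-\epsilon/3}.
\]
If $r=1$ or $2$, we take $Q=x^\vartheta$ with $\vartheta<\vartheta_r<1$, and $\epsilon$ as in Section \ref{subsec:regular}. Both terms are then acceptable. If $r\geq3$, we take $Q=x\cL(x)^{1/100}$ and $\epsilon=\frac1{33}$. The last term is then at most $x\cL(x)^{1/100-1/99}$, and \eqref{eq:rank3} accounts for the remaining moduli. This gives the conclusion of Theorem \ref{thm:main}(b), and Theorem \ref{thm:transfer} is proved. \qed

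\begin{remark}
When $r=k=2$, we have $\alpha=\frac12$ and $\beta=0$. Unit rank $2$ is thus exactly the borderline case for reaching level $1$ by this argument.
\end{remark}

\section{An arithmetic application: Proof of Corollary \ref{cor:primes}}\label{sec:application}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
Apply Theorem \ref{thm:transfer} with $f=1$ and $P(y)=\Li(y)$, where $\Li(y)=\int_2^ydt/\log t$ is taken to be $0$ for $y<2$. The hypothesis \eqref{eq:small} is contained in Huxley's theorem.
\end{proof}

We close by examining whether the exponent $1$ is optimal. The construction below is the one which Erd\H{o}s \cite{Erdos} used to find popular values of Euler's function.

\begin{proposition}\label{prop:sharp}
Suppose that for every $\delta>0$ there are arbitrarily large $z$ with the following property: for at least $z^{1-\delta}$ prime ideals $\kp$ with $\N\kp\leq z$, all prime factors of $\N\kp-1$ are at most $z^\delta$. Then \eqref{eq:Huxley} fails with $Q=x^\vartheta$ for every $\vartheta>1$.
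\end{proposition}

\begin{proof}
Choose $\delta>0$ with $(1-4\delta)\vartheta>1$, and take a large $z$ as in the hypothesis. Put $j=\lfloor z^{2\delta}\rfloor$, $Q=z^j$ and $x=Q^{1/\vartheta}$. There are at least $(z^{1-\delta}/j)^j\geq Q^{1-3\delta}$ products $\km$ of $j$ distinct primes of the stated kind. Each has $\N\km\leq Q$ and $\ell(\km)\leq z^{z^\delta}=Q^{o(1)}$.

For these $\km$, the group $(\cO_F/\km)^\times$ has exponent $\ell(\km)$. Since $\cO_F^\times$ has $r+1$ generators, $u(\km)\leq\ell(\km)^{r+1}$. By \eqref{eq:h},
\begin{equation}\label{eq:weights}
\sum_{\N\km\leq Q}\frac{h(\km)}{\phi_F(\km)}\geq Q^{1-4\delta}>x.
\end{equation}
For every $\km$ with $\N\km\leq Q$, there is a prime $\kp\nmid\km$ with $\N\kp\leq x$. The function $\pi_F(y;\km,\kp)$ jumps by at least $1$ at $y=\N\kp$, while $\Li$ is continuous. The double maximum in \eqref{eq:Huxley} is therefore at least $\frac12$, and the sum exceeds $x/2$.
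\end{proof}

\begin{remark}
~
\begin{enumerate}[1.]
\item The hypothesis of Proposition \ref{prop:sharp} is expected to hold for every $F$. The preprint \cite{OpenAI} states that for each $\delta>0$ there are $X^{1-o(1)}$ rational primes $p\in(2X,5X]$ such that $p-1$ has no prime factor exceeding $X^\delta$. Granting this result, the hypothesis holds for some totally real field of degree $2^m$, for each $m\geq1$. Indeed, fix a real multiquadratic field of degree $2^{m+1}$. Every unramified prime splits completely in one of its finitely many subfields of degree $2^m$, and by the pigeonhole principle one subfield serves for a sequence of $\delta$ tending to $0$.
\item Some progress towards GRC is implicit in any estimate of level $1$ over all moduli. Taking $y$ on either side of a rational prime $p\leq x$ shows that
\[
E_\pi(x;\km)\gg\frac{h(\km)}{\phi_F(\km)}\Big|\sum_{\N\kp=p}\lambda_\pi(\kp)\Big|
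\]
for $\km$ coprime to $p$. In view of \eqref{eq:weights}, one should not expect to remove the hypothesis in Theorem \ref{thm:main}(b) for $r\geq3$ without proving strong bounds for individual coefficients.
\end{enumerate}
\end{remark}

\end{document}
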